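\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate, mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\dz}{\langle}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\val}{val}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\rats{{\mathbb Q}}
\newcommand\eps{\epsilon}

\title{The complexity of pretty good state transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $X$ with adjacency matrix $A$ determines the quantum walk $U(t)=\exp(itA)$. For distinct vertices $u$ and $v$, put
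\[
  F(u,v)=\sup_t |U(t)_{u,v}|.
\]
There is \textsl{pretty good state transfer} from $u$ to $v$ when $F(u,v)=1$. Work on paths and double stars showed that this depends on arithmetic properties of the eigenvalues. The known general test works in the splitting field of the characteristic polynomial, and Coutinho and Guo asked for a polynomial-time test and for an algorithm that finds the transfer times.

We prove that pretty good state transfer can be decided in deterministic polynomial time on every graph. In contrast we prove that, for each fixed $\eps\in(0,1/2)$, it is NP-hard to distinguish $F(u,v)\ge1-\eps$ from $F(u,v)\le\eps$, even on unweighted bipartite graphs of bounded valency.

We also determine how long the transfer takes. If it occurs, then error $\eps$ is first reached at time $\eps^{-(\rho-1)+o(1)}$, where $\rho$ is the rank of a rational matrix computed by our test. For a given graph, times of this order can be found in a number of steps polynomial in $\log(1/\eps)$. Finally, for any $k$ and $c$, only finitely many connected graphs with maximum valency $k$ admit pretty good state transfer in time $O(\eps^{-c})$.
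\end{abstract}

\section{Introduction}

Throughout, $X$ is a simple graph on $n\ge2$ vertices, $A$ is its adjacency matrix and $U(t)=\exp(itA)$. We write $e_u$ for the standard basis vector belonging to the vertex $u$. Given distinct vertices $u$ and $v$, the error in transferring a state from $u$ to $v$ at time $t$ is
\[
  \err(t)=\min_{|\gamma|=1}\norm{U(t)e_u-\gamma e_v}=\sqrt{2-2|U(t)_{u,v}|}.
\]
There is \textsl{perfect state transfer} from $u$ to $v$ if this function has a zero, and \textsl{pretty good state transfer} if its infimum is zero. The second condition says that
\[
  F(u,v)=\sup_t|U(t)_{u,v}|
\]
is equal to $1$.

Pretty good state transfer was introduced by Godsil \cite{cg-pst}. Godsil, Kirkland, Severini and Smith \cite{gkss} proved that it occurs between the ends of $P_n$ exactly when $n+1$ is a prime, twice a prime or a power of two, and van Bommel \cite{vb} later settled all pairs of vertices in paths. Fan and Godsil \cite{fg} proved that it occurs between the centres of the double star $S_{k,k}$ exactly when $4k+1$ is not a square. They also showed, by compactness, that whenever it occurs the times with error at most $\eps$ have bounded gaps. These results raise two questions about an arbitrary graph. How can we tell whether the transfer occurs, and how long must we wait for it?

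For perfect state transfer, Coutinho and Godsil \cite{poly} gave a polynomial-time test. For pretty good state transfer, Banchi, Coutinho, Godsil and Severini \cite{bcgs} derived from Kronecker's theorem a criterion involving all integer relations among the eigenvalues. Coutinho, Baptista, Godsil, Spier and Werner \cite{irr} turned this into an algorithm, and also studied $F(u,v)$. Their running time is polynomial in the degree of the splitting field, for which the general bound is $n!$. Coutinho and Guo \cite[Open Problem~2.4]{open} asked for a polynomial-time algorithm, and for an algorithm that computes a sequence of transfer times.

On the second question, Kay \cite{kay} conjectured that the waiting time is a power of $1/\eps$ governed by the number of rationally independent eigenvalues. Lattice reduction has been used to find transfer times in particular rings and chains \cite{jls,jsak}, and the simulations in \cite{jls} suggest a power law. Kirkland and van Bommel \cite{kvb} found explicit times for some trees of diameter four.

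In this paper we answer both questions. We attach to $u$ a rational matrix $C$, which can be computed in polynomial time, and show that pretty good state transfer is a parity condition on its column space. So it can be decided in polynomial time (Theorem~\ref{thm:poly}). If it occurs and $C$ has rank $\rho$, then both the first time with error at most $\eps$ and the longest gap between such times are $\eps^{-(\rho-1)+o(1)}$ (Theorem~\ref{thm:wait}). We give an algorithm that finds times of this order (Theorem~\ref{thm:find}), and we extend Godsil's finiteness theorem \cite{when} from perfect state transfer to transfer at any fixed polynomial rate (Corollary~\ref{cor:finite}).

One might expect that the value of $F(u,v)$ could then be estimated efficiently too. We prove that this is false unless $\mathrm{P}=\mathrm{NP}$. Although we can decide whether $F(u,v)=1$, it is NP-hard to tell $F(u,v)\ge0.99$ from $F(u,v)\le0.01$, even for graphs of bounded valency (Theorem~\ref{thm:hard}).

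\section{Traces}

Our first task is to find the integer relations among eigenvalues without constructing their splitting field. The idea is that these relations form the kernel of a Gram matrix, and the entries of this matrix can be found by looking at two eigenvalues at a time.

There is related work in computational number theory. Bl\"omer \cite{blomer} tests sums of radicals by examining pairs, Fieker and de Graaf \cite{fdg} use the trace form to bound the size of relations, and Combot \cite{combot} treats the efficient computation of relations among the roots of a general polynomial. We use none of these results, and we claim no priority for the fact that relations among algebraic numbers can be computed in polynomial time. The totally real case, which is all we need, has the short proof given here.

If $\alpha$ is an algebraic number, let $\tr(\alpha)$ be the average of its conjugates over $\rats$. For every number field $K$ containing $\alpha$ we have $\tr(\alpha)=\mathrm{Tr}_{K/\rats}(\alpha)/[K:\rats]$, and so $\tr$ is $\rats$-linear with rational values. A number is \textsl{totally real} if it is algebraic and all its conjugates are real. Such numbers form a field, which contains the eigenvalues of every graph.

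\begin{lemma}\label{lem:pos}
If $\alpha$ is totally real and not zero, then $\tr(\alpha^2)>0$. If in addition $\alpha$ is an algebraic integer, then $\tr(\alpha^2)\ge1$.
\end{lemma}

\begin{proof}
The squares of the conjugates of $\alpha$ are positive, and $\tr(\alpha^2)$ is their mean. If $\alpha$ is an algebraic integer, their product is a positive integer and we apply the inequality of arithmetic and geometric means.
\end{proof}

Fix a vertex $u$. Its \textsl{eigenvalue support} consists of the eigenvalues of $A$ whose eigenspaces are not orthogonal to $e_u$. Denote these by $\theta_0,\ldots,\theta_m$, and let $E_0,\ldots,E_m$ be the orthogonal projections onto their eigenspaces. Then
\[
  \psi(x)=\prod_{r=0}^m(x-\theta_r)
\]
is the monic polynomial of least degree such that $\psi(A)e_u=0$, and it has integer coefficients. Put $\delta_r=\theta_r-\theta_0$ and $\delta=(\delta_1,\ldots,\delta_m)^T$. Note that $m<n$ and $|\theta_r|\le n$. We define
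\[
  L=\{\ell\in\ints^m:\ell^T\delta=0\},\qquad
  C=\bigl(\tr(\delta_r\delta_s)\bigr)_{r,s=1}^m .
\]
We write $\rho$ for the rank of $C$ and $\col(C)$ for its column space over $\re$.

\begin{lemma}\label{lem:ker}
If $\ell\in\rats^m$, then $\ell^T\delta=0$ if and only if $C\ell=0$. Hence $L=\ints^m\cap\ker C$, and $\rho$ is the dimension of the rational span of $\delta_1,\ldots,\delta_m$.
\end{lemma}

\begin{proof}
Let $\alpha=\ell^T\delta$. Then $(C\ell)_r=\tr(\delta_r\alpha)$, so $\alpha=0$ implies $C\ell=0$. If $C\ell=0$ then $\tr(\alpha^2)=\ell^TC\ell=0$, and $\alpha=0$ by Lemma~\ref{lem:pos}.
\end{proof}

All running times below count bit operations. We use the standard facts that linear algebra over $\rats$ takes polynomial time, and that the real roots of an integer polynomial can be isolated and found to $b$ bits in time polynomial in $b$ and the size of the polynomial.

\begin{lemma}\label{lem:compute}
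The matrix $C$ and a basis of the lattice $L$ can be computed in time polynomial in $n$.
\end{lemma}

\begin{proof}
We obtain $\psi$ from the first linear dependence among $e_u,Ae_u,\ldots,A^ne_u$. Since
\[
  C_{r,s}=\tr(\theta_r\theta_s)-\tr(\theta_r\theta_0)-\tr(\theta_s\theta_0)+\tr(\theta_0^2),
\]
it suffices to compute $\tr(\theta_r\theta_s)$ for all $r$ and $s$.

Each product $\theta_r\theta_s$ is an eigenvalue of $A\otimes A$. Compute the characteristic polynomial of this $n^2\times n^2$ matrix and find its distinct monic irreducible factors $g_1,\ldots,g_k$ over $\rats$. This takes polynomial time by \cite{lll}. The product $g_1\cdots g_k$ is a monic integer polynomial of degree at most $n^2$ whose roots are simple and lie in $[-n^2,n^2]$. Its discriminant is a non-zero integer, so any two of its roots differ by at least $(2n^2)^{-n^4}$.

Hence, by approximating these roots and the roots of $\psi$ to $O(n^4\log n)$ bits, we can identify the factor $g_j$ that vanishes at $\theta_r\theta_s$. If $g_j(x)=x^d-cx^{d-1}+\cdots$, then $\tr(\theta_r\theta_s)=c/d$. This gives $C$. A basis of the integer kernel of a rational matrix can be found in polynomial time from a Smith normal form \cite{kb}, and by Lemma~\ref{lem:ker} this gives a basis of $L$.
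\end{proof}

We use Kronecker's theorem in the following form; see, for example, \cite[Section~3]{irr}.

\begin{theorem}\label{thm:kron}
Let $\alpha,y\in\re^m$. Then $y$ lies in the closure of $\re\alpha+\ints^m$ if and only if $\ell^Ty\in\ints$ for every $\ell\in\ints^m$ such that $\ell^T\alpha=0$.\qed
\end{theorem}

\begin{corollary}\label{cor:closure}
The closure of $\re\delta+\ints^m$ is $\col(C)+\ints^m$.
\end{corollary}

\begin{proof}
As $C$ is rational and symmetric, $\col(C)=L^\perp$. So each $y$ in $\col(C)+\ints^m$ satisfies $\ell^Ty\in\ints$ for all $\ell\in L$. Conversely, suppose $y$ has this property. Since $\ints^m/L$ is torsion-free, $L$ is a direct summand of $\ints^m$, and the homomorphism $\ell\mapsto\ell^Ty$ from $L$ to $\ints$ extends to $\ints^m$. Thus there is $z\in\ints^m$ with $y-z\in L^\perp$. Now apply Theorem~\ref{thm:kron}.
\end{proof}

\section{Strongly Cospectral Vertices}

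Distinct vertices $u$ and $v$ are \textsl{strongly cospectral} if $Ee_v=\pm Ee_u$ for every spectral projection $E$ of $A$. By an argument of Morris, recorded in \cite{cg-pst}, this is necessary for pretty good state transfer. When it holds there are $s\in\{\pm1\}$ and $\sigma_0,\ldots,\sigma_m\in\{0,1\}$, with $\sigma_0=0$, such that
\[
  E_re_v=s(-1)^{\sigma_r}E_re_u\qquad(0\le r\le m).
\]
We set $\sigma=(\sigma_1,\ldots,\sigma_m)^T$. Since $e_v\ne\pm e_u$, we have $m\ge1$ and $\sigma\ne0$.

The next lemma is known \cite{poly,irr}, and we include its proof for completeness.

\begin{lemma}\label{lem:sc}
In polynomial time we can decide whether $u$ and $v$ are strongly cospectral and, if they are, compute $\sigma$.
\end{lemma}

\begin{proof}
Compute the monic polynomials $\psi_+$ and $\psi_-$ of least degree such that $\psi_\pm(A)(e_u\pm e_v)=0$. The roots of $\psi_\pm$ are the eigenvalues whose projections do not annihilate $e_u\pm e_v$. Therefore $u$ and $v$ are strongly cospectral if and only if $\psi_+$ and $\psi_-$ are coprime. In this case $\psi=\psi_+\psi_-$, and $\sigma_r=0$ exactly when $\theta_r$ and $\theta_0$ are roots of the same one of these two factors.
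\end{proof}

Write $\dz{x}$ for the distance from the real number $x$ to the nearest integer, and define
\[
  D(t)=\max_{1\le r\le m}\dz[\Big]{\frac{t\delta_r}{2\pi}-\frac{\sigma_r}{2}}.
\]
Note that $D(-t)=D(t)$.

\begin{lemma}\label{lem:err}
If $u$ and $v$ are strongly cospectral then, for all $t$,
\[
  (2n)^{-n^2}D(t)\le\err(t)\le2\pi D(t).
\]
\end{lemma}

\begin{proof}
Put $w_r=\norm{E_re_u}^2$ and $z_r=\exp(i(t\delta_r-\pi\sigma_r))$. The numbers $w_r$ are positive and sum to $1$, and $z_0=1$. By the spectral decomposition,
\begin{equation}\label{eq:err}
  \err(t)^2=\min_{|\gamma|=1}\sum_{r=0}^m w_r|z_r-\gamma|^2 .
\end{equation}
We have $4\dz{x}\le|e^{2\pi ix}-1|\le2\pi\dz{x}$ for real $x$, so taking $\gamma=1$ gives the upper bound. Let $w=\min_r w_r$. If $\gamma$ attains the minimum in \eqref{eq:err}, then
\[
  |z_r-1|\le|z_r-\gamma|+|z_0-\gamma|\le2\err(t)/\sqrt w,
\]
and hence $\err(t)\ge2\sqrt w\,D(t)\ge wD(t)$.

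It remains to bound $w$. If $\psi_r(x)=(\psi(x)-\psi(\theta_r))/(x-\theta_r)$, then
\begin{equation}\label{eq:proj}
  \psi_r(A)e_u=\psi'(\theta_r)E_re_u .
\end{equation}
Therefore $w_r\psi'(\theta_r)=e_u^T\psi_r(A)e_u=h(\theta_r)$, where $h$ is an integer polynomial that does not depend on $r$. It follows that $\prod_r w_r\psi'(\theta_r)$ is a non-zero integer. Since $|\psi'(\theta_r)|\le(2n)^m$, we get $w\ge\prod_r w_r\ge(2n)^{-m(m+1)}\ge(2n)^{-n^2}$.
\end{proof}

\section{Pretty Good State Transfer}

We can now give the test. In view of Lemma~\ref{lem:ker}, the equivalence of (a) and (b) below is the criterion of \cite{bcgs}.

\begin{lemma}\label{lem:crit}
If $u$ and $v$ are strongly cospectral, the following are equivalent.
\begin{enumerate}[(a)]
\item There is pretty good state transfer from $u$ to $v$.
\item For each integer vector $\ell$ with $C\ell=0$, the integer $\ell^T\sigma$ is even.
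\item Some integer vector in $\col(C)$ is congruent to $\sigma$ modulo $2$.
\end{enumerate}
If they hold, there is perfect state transfer from $u$ to $v$ if and only if $\rho=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:err}, (a) holds if and only if $\sigma/2$ lies in the closure of $\re\delta+\ints^m$. This is equivalent to (b) by Theorem~\ref{thm:kron} and Lemma~\ref{lem:ker}, and to (c) by Corollary~\ref{cor:closure}.

Perfect state transfer occurs if and only if $\sigma/2$ lies in $\re\delta+\ints^m$ itself. If $\rho=1$ then $\re\delta$ is spanned by an integer vector, and so this set is closed. Conversely, if $\sigma/2\in\re\delta+\ints^m$ then, as $\sigma\ne0$, some non-zero multiple of $\delta$ is rational and $\rho=1$.
\end{proof}

\begin{theorem}\label{thm:poly}
There is a deterministic polynomial-time algorithm that, given a graph $X$ and distinct vertices $u$ and $v$, decides whether there is pretty good state transfer from $u$ to $v$.
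\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sc}, and answer no if $u$ and $v$ are not strongly cospectral. Otherwise compute $\sigma$, and compute a basis of $L$ using Lemma~\ref{lem:compute}. By Lemma~\ref{lem:crit}, the answer is yes if and only if $\ell^T\sigma$ is even for each vector $\ell$ in this basis.
\end{proof}

The same proof applies to any symmetric integer matrix with entries given in binary, if we replace the bound $|\theta_r|\le n$ by the largest absolute row sum. So the theorem also holds for the Laplacian and, after rescaling time, for graphs with rational edge weights and potentials.

As an example, let $u$ and $v$ be the centres of $S_{k,k}$ and put $\Delta=4k+1$. Here $\psi_\pm(x)=x^2\mp x-k$. Taking $\theta_0=(1+\sqrt\Delta)/2$ and ordering the other roots suitably, we have
\[
  \delta=-(\sqrt\Delta,\ 1,\ 1+\sqrt\Delta)^T,\qquad\sigma=(0,1,1)^T .
\]
If $\Delta$ is not a square, then
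\[
  C=\begin{pmatrix}\Delta&0&\Delta\\0&1&1\\ \Delta&1&\Delta+1\end{pmatrix}.
\]
This has rank two and its second column is $\sigma$, so there is pretty good state transfer but not perfect state transfer. If $\Delta$ is a square, the integer vectors in $\col(C)$ are the integer multiples of $\delta$, and $\delta\equiv(1,1,0)^T$ modulo $2$, so (c) fails. This recovers the theorem of Fan and Godsil \cite{fg}.

\section{Recurrence}

In this section we assume there is pretty good state transfer from $u$ to $v$. For $0<\eps<1$, let $T(\eps)$ be the least $t\ge0$ with $\err(t)\le\eps$. Let $R(\eps)$ be the infimum of the numbers $R$ such that every closed interval of length $R$ contains a time $t$ with $\err(t)\le\eps$. Clearly $0<T(\eps)\le R(\eps)$, and it is shown in \cite{fg} that $R(\eps)$ is finite.

To find the growth of these functions we use a theorem of Schmidt \cite{schmidt}.

\begin{theorem}\label{thm:schmidt}
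Let $d\ge1$ and let $\xi_1,\ldots,\xi_d$ be real algebraic numbers such that $1,\xi_1,\ldots,\xi_d$ are linearly independent over $\rats$. For each $\kappa>0$ there is $c\in(0,1]$ such that
\[
  \max_j\dz{q\xi_j}\ge c|q|^{-1/d-\kappa}
\]
for all non-zero integers $q$.\qed
\end{theorem}

The following consequence is an instance of the classical transference principle \cite[Ch.~V]{cassels}.

\begin{lemma}\label{lem:dense}
With $\xi_1,\ldots,\xi_d$ and $\kappa$ as above, there is a constant $c'$ with the following property. For all $N\ge1$ and all real $y_0,\ldots,y_d$, there is an integer $q$ such that
\[
  |q-y_0|\le c'N^{1+d\kappa},\qquad
  \max_{1\le j\le d}\dz{q\xi_j-y_j}\le c'N^{-1/d+d\kappa}.
\]
\end{lemma}

\begin{proof}
The vectors
\[
  \bigl(q/N,\ N^{1/d}(q\xi_1-p_1),\ \ldots,\ N^{1/d}(q\xi_d-p_d)\bigr),\qquad q,p_1,\ldots,p_d\in\ints,
\]
form a lattice of determinant $1$. Let $\lambda_1\le\cdots\le\lambda_{d+1}$ be its successive minima in the maximum norm. A non-zero lattice vector of norm less than $1$ has $0<|q|<N$, and so Theorem~\ref{thm:schmidt} gives $\lambda_1\ge cN^{-\kappa}$. By Minkowski's second theorem $\lambda_1\cdots\lambda_{d+1}\le1$, whence $\lambda_{d+1}\le c^{-d}N^{d\kappa}$.

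There are $d+1$ independent lattice vectors of norm at most $\lambda_{d+1}$. By rounding coordinates relative to these, we see that each point of $\re^{d+1}$ is within $(d+1)\lambda_{d+1}$ of the lattice. Apply this to the point $(y_0/N,N^{1/d}y_1,\ldots,N^{1/d}y_d)$.
\end{proof}

\begin{theorem}\label{thm:wait}
If there is pretty good state transfer from $u$ to $v$, then
\[
  \lim_{\eps\to0}\frac{\log T(\eps)}{\log(1/\eps)}
  =\lim_{\eps\to0}\frac{\log R(\eps)}{\log(1/\eps)}=\rho-1 .
\]
\end{theorem}

\begin{proof}
If $\rho=1$, then $\err$ is periodic and has a zero, while $\err(0)=\sqrt2$. So $T$ and $R$ lie between two positive constants. Assume from now on that $d=\rho-1\ge1$. Implied constants may depend on $X$, $u$, $v$ and the parameter $\kappa$ below.

The additive group $G$ generated by $\delta_1,\ldots,\delta_m$ is free of rank $d+1$. By Lemma~\ref{lem:crit}(b), there is a homomorphism $\chi:G\to\ints/2\ints$ with $\chi(\delta_r)=\sigma_r$ for all $r$, and it is not zero. Take a basis $\beta_0,\ldots,\beta_d$ of $G$ with $\chi(\beta_0)=1$ and $\beta_0>0$. Subtracting $\beta_0$ from other basis elements where necessary, we may assume $\chi(\beta_j)=0$ for $j\ge1$. The numbers $\xi_j=\beta_j/\beta_0$, for $1\le j\le d$, satisfy the hypotheses of Theorem~\ref{thm:schmidt}. Put
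\[
  D'(t)=\max\Bigl\{\dz[\Big]{\frac{t\beta_0}{2\pi}-\frac12},\
  \dz[\Big]{\frac{t\beta_1}{2\pi}},\ \ldots,\ \dz[\Big]{\frac{t\beta_d}{2\pi}}\Bigr\}.
\]
For each $t$, the map $\mu\mapsto t\mu/(2\pi)-\chi(\mu)/2$ is a homomorphism from $G$ to $\re/\ints$. Each $\delta_r$ is an integer combination of the $\beta_j$, and conversely. Hence $D$ and $D'$ are within constant factors of each other, and by Lemma~\ref{lem:err} the same is true of $\err$ and $D'$.

Fix $\kappa$ with $0<\kappa<1/d^2$. Suppose $t\ge0$ and $\err(t)\le\eps$. Then there is an odd integer $q$ with $t\beta_0/\pi=q+O(\eps)$, and for $j\ge1$ we have
\[
  \dz{q\xi_j}\le\dz{t\beta_j/\pi}+O(\eps)=O(\eps).
\]
As $q\ne0$, Theorem~\ref{thm:schmidt} gives $|q|^{-1/d-\kappa}=O(\eps)$. So for small $\eps$, the time $T(\eps)$ is at least a positive constant times $\eps^{-d/(1+d\kappa)}$.

For the upper bound, consider the times $t_q=(2q+1)\pi/\beta_0$ with $q\in\ints$. We have
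\[
  D'(t_q)=\max_j\dz{q\xi_j+\xi_j/2}.
\]
Apply Lemma~\ref{lem:dense} with $y_j=-\xi_j/2$ for $j\ge1$, with $y_0$ arbitrary, and with $N$ a sufficiently large constant times $\eps^{-d/(1-d^2\kappa)}$. We find that every real number is within $c'N^{1+d\kappa}$ of an integer $q$ with $\err(t_q)\le\eps$. Therefore
\[
  R(\eps)=O\bigl(\eps^{-d(1+d\kappa)/(1-d^2\kappa)}\bigr).
\]
Since $T\le R$ and $\kappa$ may be arbitrarily small, the theorem follows.
\end{proof}

Thus $T(\eps)=\eps^{-1+o(1)}$ for the centres of $S_{k,k}$ when $4k+1$ is not a square. For the paths $P_n$ with pretty good state transfer between their ends, the positive eigenvalues are linearly independent over $\rats$ \cite{gkss}. The spectrum is symmetric about zero, so $\rho=\lfloor n/2\rfloor$ and $T(\eps)=\eps^{1-\lfloor n/2\rfloor+o(1)}$.

For paths the exponent grows with the distance. We show next that this is unavoidable when the valency is bounded.

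\begin{lemma}\label{lem:pack}
If $X$ is connected with maximum valency $k$, then every vertex is at distance less than $(4k+1)^\rho$ from $u$.
\end{lemma}

\begin{proof}
Let $V$ be the rational span of the $\delta_r$. By Lemma~\ref{lem:pos}, the rational form $\tr(\alpha\beta)$ is positive definite on $V$, and so it makes $V\otimes\re$ a Euclidean space of dimension $\rho$. By the same lemma, the points $\delta_0,\ldots,\delta_m$ are at distance at least $1$ from each other. Each conjugate of $\delta_r$ is a difference of two eigenvalues of $A$, so these points have norm at most $2k$. The open balls of radius $1/2$ about them are disjoint and lie in a ball of radius $2k+1/2$. Comparing volumes, we get $m+1\le(4k+1)^\rho$.

If some vertex is at distance $j$ from $u$, then $e_u,Ae_u,\ldots,A^je_u$ are linearly independent, and so $j\le m$.
\end{proof}

\begin{corollary}\label{cor:finite}
For any $k$ and $c$, only finitely many connected graphs with maximum valency at most $k$ have a pair of vertices with pretty good state transfer and $T(\eps)=O(\eps^{-c})$. Here the implied constant may depend on the graph.
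\end{corollary}

\begin{proof}
By Theorem~\ref{thm:wait} we have $\rho\le c+1$. Lemma~\ref{lem:pack} then bounds the radius, and hence the number of vertices.
\end{proof}

The case $c=0$ is Godsil's finiteness theorem for perfect state transfer \cite{when}.

\section{Transfer Times}

We now compute times at which the transfer takes place. As in \cite{jls,jsak} we use lattice reduction, and our aim is a guarantee that holds for every graph. Given a basis of a full-rank lattice in $\rats^d$ and a point of $\rats^d$, Babai's algorithm \cite{babai} finds in polynomial time a lattice vector whose Euclidean distance from the point is at most $2^{d/2}$ times the least possible.

\begin{theorem}\label{thm:find}
Let $K=(2n)^{2n^2}$. There is a deterministic algorithm that, given a graph with pretty good state transfer from $u$ to $v$ and a number $\eps=2^{-j}$ with $j$ a positive integer, returns a rational multiple $t$ of $\pi$ such that
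\[
  \err(t)\le\eps,\qquad 0\le t\le K\,T(\eps/K).
\]
Its running time is polynomial in $n$, $j$ and $\log(2+T(\eps/K))$. In particular, for a fixed graph it runs in time polynomial in $\log(1/\eps)$ and returns $t=\eps^{-(\rho-1)+o(1)}$.
\end{theorem}

\begin{proof}
Compute $\sigma$, and put
\[
  \eta=2^{-n-6}\eps,\qquad h=\frac{\eta}{2n},\qquad B=3\cdot2^n .
\]
For $N=1,2,4,\ldots$ in turn, do the following. Find rationals $a_r$ with $|a_r-h\delta_r|\le\eta/N$. Apply Babai's algorithm to the point $y=(0,\sigma_1/2,\ldots,\sigma_m/2)$ and the lattice of vectors
\[
  (q\eta/N,\ qa_1-p_1,\ \ldots,\ qa_m-p_m),\qquad q,p_1,\ldots,p_m\in\ints .
\]
If the vector found is within $B\eta$ of $y$, stop and return $t=2\pi h|q|$.

Suppose the algorithm stops. The first coordinate shows that $|q|\le BN$, and so
\[
  \dz{qh\delta_r-\sigma_r/2}\le B\eta+|q|\eta/N\le2B\eta
\]
for each $r$. Since $D$ is even, $D(t)\le2B\eta$. By Lemma~\ref{lem:err} we have $\err(t)\le4\pi B\eta<\eps$.

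To see when it stops, put $t_0=T(\eps/K)$ and $q_0=\lfloor t_0/(2\pi h)\rfloor$. By Lemma~\ref{lem:err},
\[
  D(t_0)\le(2n)^{-n^2}\eps\le\eta .
\]
Since $|h\delta_r|\le\eta$, it follows that $\dz{q_0h\delta_r-\sigma_r/2}\le2\eta$ for all $r$. In particular $q_0\ge1$, because $\sigma\ne0$. If $N\ge q_0$, some lattice vector with $q=q_0$ differs from $y$ by at most $3\eta$ in each coordinate. There are $m+1\le n$ coordinates, so the vector found by Babai's algorithm is within $2^{n/2}\cdot3\eta\sqrt n\le B\eta$ of $y$.

Thus the algorithm stops with $N<2q_0$, and $t\le2\pi hBN\le2Bt_0\le Kt_0$. There are $O(1+\log q_0)$ rounds, each taking time polynomial in $n$, $j$ and $\log q_0$. The last assertion follows from Theorem~\ref{thm:wait} and the inequality $t\ge T(\eps)$.
\end{proof}

Unlike Theorem~\ref{thm:poly}, this does not give a running time polynomial in $n$ and $\log(1/\eps)$ alone. For that we would need such a polynomial bound on $\log T(\eps)$, and we do not know one. The constant in Schmidt's theorem is ineffective.

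\section{Hardness}

In this section we show that $F(u,v)$ is hard to approximate. By a \textsl{system} with $M$ terms we mean a polynomial
\[
  \Phi(x)=\frac1M\sum_{k=1}^M c_k\,x_{a(k,1)}x_{a(k,2)}x_{a(k,3)}
\]
in variables $x_1,\ldots,x_N$, where each $c_k$ is $\pm1$ and the three variables in each term are distinct. Terms may be repeated. The system is \textsl{balanced} if exactly half of the $c_k$ are positive. Let $\val(\Phi)$ be the maximum of $\Phi$ on $\{\pm1\}^N$. Since $\Phi$ is odd and multilinear, $\val(\Phi)$ is also the maximum of $|\Phi|$ on $[-1,1]^N$.

Each term represents a linear equation modulo $2$ in three variables, and if $x$ satisfies a fraction $f$ of these equations then $\Phi(x)=2f-1$. So H{\aa}stad's theorem \cite{hastad} on such equations can be stated as follows.

\begin{theorem}\label{thm:hastad}
For each fixed $\eta\in(0,1/2)$, it is NP-hard to distinguish systems with $\val(\Phi)\ge1-\eta$ from systems with $\val(\Phi)\le\eta$.\qed
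\end{theorem}

We will represent a variable by a path and a term by a Cartesian product of three paths. We then average the terms in a weighted graph of bounded valency, and finally remove the weights.

If $p$ is an odd prime, label the vertices of the path $P_{p-1}$ in order by $0,\ldots,p-2$ and put
\[
  f_p(t)=\exp(itA(P_{p-1}))_{0,0}.
\]
A path has no closed walks of odd length, so $f_p(t)$ is real and lies in $[-1,1]$.

\begin{lemma}\label{lem:paths}
Let $p_1,\ldots,p_N$ be distinct primes congruent to $1$ modulo $4$. Then each point of $\{\pm1\}^N$ lies in the closure of $\{(f_{p_1}(t),\ldots,f_{p_N}(t)):t\in\re\}$.
\end{lemma}

\begin{proof}
Let $\zeta_a=\exp(2\pi i/p_a)$. The eigenvalues of $P_{p_a-1}$ are the numbers $\pm\lambda_{a,j}$, where
\[
  \lambda_{a,j}=\zeta_a^j+\zeta_a^{-j},\qquad1\le j\le(p_a-1)/2 .
\]
Suppose $\sum_{a,j}\ell_{a,j}\lambda_{a,j}=0$ with integer coefficients, and put $y_a=\sum_j\ell_{a,j}\lambda_{a,j}$. Then $y_a$ lies both in $\rats(\zeta_a)$ and in the field generated by the $\zeta_b$ with $b\ne a$. Cyclotomic fields of coprime conductors intersect in $\rats$, so $y_a$ is rational. The numbers $\zeta_a,\ldots,\zeta_a^{p_a-1}$ are linearly independent over $\rats$ and sum to $-1$. Hence $\ell_{a,j}=-y_a$ for all $j$. Since $(p_a-1)/2$ is even, $\sum_j\ell_{a,j}$ is even for each $a$.

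Now let $b_1,\ldots,b_N\in\{0,1\}$. By what we have just shown and Theorem~\ref{thm:kron}, we can choose $t$ so that, for all $a$ and $j$, the number $t\lambda_{a,j}/(2\pi)$ is as close as we like to $b_a/2$ modulo $1$. Then $\exp(itA(P_{p_a-1}))$ is as close as we like to $(-1)^{b_a}I$ for each $a$.
\end{proof}

To average the terms we conjugate by a Hadamard matrix. Done in one step, this would create vertices of large valency. We therefore spread it over several layers, using the factorization behind the fast Walsh--Hadamard transform.

\begin{lemma}\label{lem:weighted}
Let $\Psi$ be a balanced system with $M=4^s$ terms, where $s\ge1$. In polynomial time we can construct a connected bipartite weighted graph, with adjacency matrix $W$ and two distinct vertices $u_0$ and $v_0$ in the same colour class, such that:
\begin{enumerate}[(a)]
\item each vertex has at most $24$ neighbours, and each edge has weight $1$, $\frac12$ or $-\frac12$;
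\item $u_0$ and $v_0$ each lie on three edges, all of weight $1$;
\item $\sup_t|\exp(itW)_{u_0,v_0}|=\val(\Psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_N$ be the first $N$ primes that are congruent to $1$ modulo $4$ and at least $s+3$. By the prime number theorem for arithmetic progressions, they are bounded by a polynomial in $N+s$. Let $Y_k$ be the Cartesian product of the three paths $P_{p_a-1}$ for which $x_a$ occurs in the $k$-th term, and let $Y$ be the disjoint union of $Y_1,\ldots,Y_M$.

We write the vertices of $Y_k$ as $(k,z)$, where $z$ is a triple of non-negative integers, and put $|z|=z_1+z_2+z_3$. If $|z|\le s+1$, then $(k,z)$ is a vertex for every $k$. We call these $M$ vertices the \textsl{fibre} over $z$. The block of $A(Y)$ joining two fibres is the identity if the triples are adjacent, and is zero otherwise.

Let
\[
  H=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix},
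\]
so $H$ is symmetric and $H^2=I_4$. Define $M\times M$ matrices
\[
  Q_0=H^{\otimes s},\qquad Q_j=I_4^{\otimes(j-1)}\otimes H^{\otimes(s+1-j)}\quad(1\le j\le s+1).
\]
Thus $Q_1=Q_0$ and $Q_{s+1}=I$. Let $Q$ be the block diagonal matrix that acts as $Q_{|z|}$ on the fibre over $z$, for each $z$ with $|z|\le s+1$, and as the identity on all other vertices. Then $Q$ is symmetric and orthogonal. We set $W=QA(Y)Q$.

Entries of $A(Y)$ between two vertices with $|z|\ge s+1$ are unchanged in $W$. Every other non-zero entry of $W$ lies in a block joining the fibres over adjacent triples $z$ and $z'$, with $|z|=j\le s$ and $|z'|=j+1$. This block is $Q_jQ_{j+1}$. It equals $I$ if $j=0$, and otherwise it equals
\[
  I_4^{\otimes(j-1)}\otimes H\otimes I_4^{\otimes(s-j)},
\]
which has four non-zero entries in each row and column, each equal to $\pm\frac12$. A triple is adjacent to at most six others, so (a) holds. Also (b) holds for $u_0=(1,\mathbf0)$ and $v_0=(2,\mathbf0)$, and the parity of $|z|$ gives a bipartition.

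Every vertex with $|z|>0$ has a neighbour with smaller $|z|$, and so it is joined by a path to the fibre over $\mathbf0$. The product of the blocks along the triples $(0,0,0),(1,0,0),\ldots,(s+1,0,0)$ is $Q_0Q_{s+1}=Q_0$, which has no zero entries. Hence the fibre over $\mathbf0$ lies in one component, and the graph is connected.

The entries of $Q_0$ are $\pm2^{-s}$. Its first row is positive, and exactly half of the entries in its second row are positive. As $\Psi$ is balanced, we may number its terms at the outset so that this second row is $2^{-s}(c_1,\ldots,c_M)$. The transition matrix of a Cartesian product is the Kronecker product of the transition matrices of its factors. Therefore
\begin{align*}
  \exp(itW)_{u_0,v_0}
  &=\sum_{k=1}^M (Q_0)_{1,k}\,\exp(itA(Y_k))_{\mathbf0,\mathbf0}\,(Q_0)_{k,2}\\
  &=\Psi(f_{p_1}(t),\ldots,f_{p_N}(t)).
\end{align*}
The absolute value of this is at most $\val(\Psi)$, and by Lemma~\ref{lem:paths} it comes arbitrarily close to $\val(\Psi)$.
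\end{proof}

The usual way to remove signs is to pass to a double cover, but then only half of the weight of a vertex state lies in the signed part. We use a larger group, and arrange that every non-trivial character sees the matrix $W$.

\begin{lemma}\label{lem:lift}
Let $W$, $u_0$ and $v_0$ be as in Lemma~\ref{lem:weighted}, and let $q\ge4$ be a power of two. In time polynomial in $q$ and the order of $W$, we can construct a connected bipartite simple graph $X$, with maximum valency at most $3q^2$, and vertices $u$ and $v$ such that for all $t$,
\[
  \bigl|U(t)_{u,v}-\exp(iqtW/2)_{u_0,v_0}\bigr|\le2/q .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the elementary abelian group of order $q$, written additively. If $\chi$ is a character of $\Gamma$ and $S\subseteq\Gamma$, write $\chi(S)=\sum_{g\in S}\chi(g)$. For each non-trivial character $\chi$, let $S(\chi,1)=\ker\chi$. Let $S(\chi,\frac12)$ consist of any $q/4$ elements of $\ker\chi$, and let $S(\chi,-\frac12)$ consist of any $q/4$ elements outside $\ker\chi$. Then
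\begin{equation}\label{eq:same}
  \chi(S(\chi,\omega))=q\omega/2\qquad(\omega=1,\tfrac12,-\tfrac12).
\end{equation}
If $\varphi$ is a non-trivial character different from $\chi$, its restriction to $\ker\chi$ is non-trivial, and so
\begin{equation}\label{eq:other}
  \varphi(S(\chi,1))=0 .
\end{equation}

Take $q-1$ copies of the weighted graph, indexed by the non-trivial characters. Form a graph $Z$ by identifying all the copies of $u_0$ and identifying all the copies of $v_0$. Since $u_0$ and $v_0$ are in the same colour class, $Z$ is simple and bipartite. If $e$ is an edge of weight $\omega$ in the copy indexed by $\chi$, put $S_e=S(\chi,\omega)$.

Let $X$ have vertex set $V(Z)\times\Gamma$, where $(y,g)$ is adjacent to $(y',g')$ if $e=yy'$ is an edge of $Z$ and $g+g'\in S_e$. Put $u=(u_0,0)$ and $v=(v_0,0)$. Then $X$ is simple and bipartite. The vertices over $u_0$ and $v_0$ have valency $3(q-1)q/2$, and the others have valency at most $12q\le3q^2$. Since $Z$ is connected and no $S_e$ is empty, each vertex is joined by a path to a vertex over $u_0$. Any two vertices over $u_0$ have a common neighbour because, as $q\ge4$, each element of $\Gamma$ lies in the kernel of a non-trivial character. So $X$ is connected.

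For each character $\varphi$, let $A_\varphi$ be the adjacency matrix of $Z$ with the weight $\varphi(S_e)$ on the edge $e$. If we view $\varphi$ as a vector indexed by $\Gamma$, then $A(x\otimes\varphi)=(A_\varphi x)\otimes\varphi$ for every vector $x$. By the orthogonality of characters,
\[
  U(t)_{u,v}=\frac1q\sum_\varphi\exp(itA_\varphi)_{u_0,v_0}.
\]

Suppose $\varphi$ is non-trivial. By \eqref{eq:other} and Lemma~\ref{lem:weighted}(b), the edges at $u_0$ and $v_0$ in the copies not indexed by $\varphi$ have weight zero in $A_\varphi$. So the copy indexed by $\varphi$ gives a direct summand of $A_\varphi$, and by \eqref{eq:same} this summand is $qW/2$. Hence $q-1$ of the terms in the sum equal $\exp(iqtW/2)_{u_0,v_0}$. The remaining term differs from this by at most $2$.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix $\eps\in(0,1/2)$. Given a graph $X$ and vertices $u$ and $v$, it is NP-hard to distinguish the case $F(u,v)\ge1-\eps$ from the case $F(u,v)\le\eps$. This holds even if $X$ is connected and bipartite, with maximum valency at most $192/\eps^2$.
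\end{theorem}

\begin{proof}
We reduce from Theorem~\ref{thm:hastad} with $\eta=\eps/4$. Let $\Phi$ be a system with $M_0$ terms, and let $M$ be the least power of four with $M\ge16M_0/\eps$. Form a system $\Phi'$ with $M/2$ terms by running cyclically through the terms of $\Phi$. Fewer than $M_0$ terms lie in the last, incomplete, cycle. So $|\Phi'-\Phi|\le4M_0/M\le\eps/4$ on $\{\pm1\}^N$.

Using a second set of variables $y$, put
\[
  \Psi(x,y)=\tfrac12\bigl(\Phi'(x)-\Phi'(y)\bigr).
\]
This is a balanced system with $M$ terms, and $\val(\Psi)=\val(\Phi')$ because $\Phi'$ is odd. Apply Lemma~\ref{lem:weighted} to $\Psi$, and then apply Lemma~\ref{lem:lift} with $q$ the least power of two such that $q\ge4/\eps$. In polynomial time we obtain a connected bipartite graph, with maximum valency at most $3q^2\le192/\eps^2$, in which
\[
  |F(u,v)-\val(\Phi)|\le\frac2q+\frac\eps4\le\frac{3\eps}4 .
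\]
So $F(u,v)\ge1-\eps$ if $\val(\Phi)\ge1-\eta$, and $F(u,v)\le\eps$ if $\val(\Phi)\le\eta$.
\end{proof}

\begin{corollary}
The promise problem in Theorem~\ref{thm:hard} is NP-complete.
\end{corollary}

\begin{proof}
We need a short certificate in the case $F(u,v)\ge1-\eps$. Compute $C$ by Lemma~\ref{lem:compute}, and multiply it by a common denominator to get an integer matrix $C'$. Corollary~\ref{cor:closure} does not require strong cospectrality, and it yields
\[
  F(u,v)=\max_{x\in[0,1]^m}\Bigl|(E_0)_{u,v}+\sum_{r=1}^m(E_r)_{u,v}\exp\bigl(2\pi i(C'x)_r\bigr)\Bigr| .
\]
The entries of $C'$ have polynomially many bits. So if $F(u,v)\ge1-\eps$, then rounding a maximizer gives a rational point $x$, with polynomially many bits, at which the expression exceeds $3/4-\eps/2$. By \eqref{eq:proj} we can approximate the numbers $(E_r)_{u,v}$ in polynomial time. We can therefore verify that the expression at $x$ exceeds $1/2$, which is impossible if $F(u,v)\le\eps$.
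\end{proof}

We do not know whether Theorem~\ref{thm:hard} holds for trees, or with a bound on the valency that is independent of $\eps$.

\begin{thebibliography}{99}

\bibitem{babai}
\textsc{L.~Babai},
\emph{On Lov\'asz' lattice reduction and the nearest lattice point problem},
Combinatorica 6 (1986), 1--13.

\bibitem{bcgs}
\textsc{L.~Banchi, G.~Coutinho, C.~Godsil and S.~Severini},
\emph{Pretty good state transfer in qubit chains---the Heisenberg Hamiltonian},
J. Math. Phys. 58 (2017), 032202. [arXiv:1608.04722]

\bibitem{blomer}
\textsc{J.~Bl\"omer},
\emph{Computing sums of radicals in polynomial time},
Report B 93-13, Freie Universit\"at Berlin, 1993.

\bibitem{vb}
\textsc{C.~M.~van Bommel},
\emph{A complete characterization of pretty good state transfer on paths},
Quantum Inf. Comput. 19 (2019), 601--608.

\bibitem{cassels}
\textsc{J.~W.~S.~Cassels},
\emph{An Introduction to Diophantine Approximation},
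Cambridge University Press, 1957.

\bibitem{combot}
\textsc{T.~Combot},
\emph{Computing linear relations between polynomial roots},
Math. Comp. (2025).

\bibitem{irr}
\textsc{G.~Coutinho, P.~F.~Baptista, C.~Godsil, T.~J.~Spier and R.~Werner},
\emph{Irrational quantum walks}, arXiv:2208.08971.

\bibitem{poly}
\textsc{G.~Coutinho and C.~Godsil},
\emph{Perfect state transfer is poly-time}, arXiv:1606.02264.

\bibitem{open}
\textsc{G.~Coutinho and K.~Guo},
\emph{Selected open problems in continuous-time quantum walks}, arXiv:2404.02236.

\bibitem{fg}
\textsc{X.~Fan and C.~Godsil},
\emph{Pretty good state transfer on double stars},
Linear Algebra Appl. 438 (2013), 2346--2358. [arXiv:1206.0082]

\bibitem{fdg}
\textsc{C.~Fieker and W.~de Graaf},
\emph{Constructing algebraic Lie algebras}, arXiv:math/0611414.

\bibitem{cg-pst}
\textsc{C.~Godsil},
\emph{State transfer on graphs},
Discrete Math. 312 (2012), 129--147. [arXiv:1102.4898]

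\bibitem{when}
\textsc{C.~Godsil},
\emph{When can perfect state transfer occur?},
Electron. J. Linear Algebra 23 (2012), 877--890. [arXiv:1011.0231]

\bibitem{gkss}
\textsc{C.~Godsil, S.~Kirkland, S.~Severini and J.~Smith},
\emph{Number-theoretic nature of communication in quantum spin systems},
Phys. Rev. Lett. 109 (2012), 050502. [arXiv:1201.4822]

\bibitem{hastad}
\textsc{J.~H{\aa}stad},
\emph{Some optimal inapproximability results},
J. ACM 48 (2001), 798--859.

\bibitem{jsak}
\textsc{A.~Jaljuli, P.~Serra, A.~Ali and S.~Kais},
\emph{Symmetry-controlled quantum state transfer in poly-bi-[8]-annulenylene: from Heisenberg to Hubbard dynamics}, arXiv:2611.18457.

\bibitem{jls}
\textsc{E.~Jonckheere, F.~Langbein and S.~Schirmer},
\emph{Information transfer fidelity in spin networks and ring-based quantum routers}, arXiv:1408.3765.

\bibitem{kb}
\textsc{R.~Kannan and A.~Bachem},
\emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix},
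SIAM J. Comput. 8 (1979), 499--507.

\bibitem{kay}
\textsc{A.~Kay},
\emph{The limits of quantum state transfer for field-free Heisenberg chains}, arXiv:1906.06223.

\bibitem{kvb}
\textsc{S.~Kirkland and C.~M.~van Bommel},
\emph{State transfer and readout times for trees of diameter 4}, arXiv:2406.15289.

\bibitem{lll}
\textsc{A.~K.~Lenstra, H.~W.~Lenstra, Jr. and L.~Lov\'asz},
\emph{Factoring polynomials with rational coefficients},
Math. Ann. 261 (1982), 515--534.

\bibitem{schmidt}
\textsc{W.~M.~Schmidt},
\emph{Simultaneous approximation to algebraic numbers by rationals},
Acta Math. 125 (1970), 189--201.

\end{thebibliography}
\end{document}
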